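# Sharp $L^p$ bounds for pseudodifferential operators of type $(\rho,\delta)$ associated with a semigroup

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ be a self-adjoint operator with generalized Gaussian estimates on a doubling space. Bernicot and Frey proved that $\sigma(x,L)$ is bounded on $L^p$ for smooth symbols of type $(1,\delta)$, $\delta<1$, under Sobolev and Poincaré inequalities. We prove boundedness for every type $(\rho,\delta)$ with $\rho\le1$ and $\delta<1$, for symbols that are only Hölder continuous in $x$, and without either inequality. Under pointwise Gaussian bounds we obtain the optimal order for every $1<p<\infty$, including the endpoint. The $L^2$ theorem needs no doubling, and its constant does not depend on the dimension.

## 1. Results

### Setting

Let $(X,d)$ be a metric space with a $\sigma$-finite Borel measure $\mu$. Let $L\ge0$ be self-adjoint on $L^2(X)$, and let $m>1$. The standing assumptions of [BF] are

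$$0<\mu(B(x,\lambda r))\le C\lambda^n\mu(B(x,r))<\infty\qquad(\lambda\ge1),\tag{V}$$

and, for some $p_0\in[1,2)$ and all balls $B_1,B_2$ of radius $r>0$,

$$\|1_{B_2}e^{-r^mL}1_{B_1}\|_{p_0\to p_0'}\le C\mu(B_1)^{\frac1{p_0'}-\frac1{p_0}}\exp\big(-c\,(d(B_1,B_2)/r)^{\frac m{m-1}}\big).\tag{G}$$

The case $p_0=1$ is a pointwise heat kernel bound. On $L^2$ we need only Davies' inequality

$$\|e^{\varphi}e^{-r^mL}e^{-\varphi}\|_{2\to2}\le C_D\quad\text{for all $r>0$ and bounded real $\varphi$ with }\operatorname{Lip}\varphi\le1/r.\tag{D}$$

Conditions (V) and (G) imply (D). Indeed, partition $X$ using an $r$-net. Conjugating a block of $e^{-r^mL}$ by $e^\varphi$ costs at most $Ce^{d(B_1,B_2)/r}$, and Schur's test applies because $m/(m-1)>1$. The Laplacian of every complete Riemannian manifold satisfies (D) with $m=2$ and $C_D=e$.

Put $\langle\xi\rangle=(1+\xi)^{1/m}$ and $[a]_s=\sup_{x\ne y}|a(x)-a(y)|/d(x,y)^s$ for $0<s\le1$. A function $\sigma$ on $X\times[0,\infty)$, smooth in $\xi$, belongs to $C^sS^\kappa_{\rho,\delta}$ if for all $k\ge0$

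$$\sup_x|\partial_\xi^k\sigma(x,\xi)|+\langle\xi\rangle^{-\delta s}[\partial_\xi^k\sigma(\cdot,\xi)]_s\le A_k\,\langle\xi\rangle^{\kappa+(1-\rho)k}(1+\xi)^{-k}.\tag{1}$$

This is Hörmander's condition of type $(\rho,\delta)$ in the frequency $\xi^{1/m}$. We allow all real $\rho\le1$ and $\delta<1$. The operator $\sigma(x,L)$ is defined in Section 2.

### Previous results

On $\mathbb R^n$, the corresponding theory for $\sigma(x,D)$ is due to Calderón and Vaillancourt [CV], Fefferman [F] and, for $\delta>\rho$, Hounie [H]. For $\sigma(x,L)$, the best results I know are the following.

* Bernicot and Frey [BF] assume (V), (G), a Sobolev inequality and, if $\delta>0$, a Poincaré inequality. They prove that smooth symbols in $S^0_{1,\delta}$, $0\le\delta<1$, give bounded operators on $L^p$ for $p_0<p<p_0'$. Georgiadis and Nielsen [GN] treat type $(1,\delta)$ on Besov and Triebel–Lizorkin spaces.
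* For $\rho<1$, Bagchi and Garg [BG] prove $L^2$ boundedness of smooth symbols in $S^0_{\rho,\delta}$ for the Hermite operator when $0\le\delta\le\rho$, and for the Grushin operator when $0\le\delta<\rho$. They leave the Grushin case $\delta=\rho$ open. Sparse and weighted bounds for the Grushin operator are in [BBGG].
* Among symbols independent of $x$, Chen, Duong, Li and Yan [CDLY] prove under (V), (G) and $m\ge2$ that $e^{iL}(1+L)^{-n|1/p-1/2|}$ is bounded on $L^p$.
* Stefanov [S] gives a one-dimensional $L^2$ criterion for radial symbols on $\mathbb R^n$. It uses no regularity in $x$ and does not cover $S^0_{\rho,\rho}$.

### New results

Set

$$s_*=\frac12\min\Big(1,\frac{1-\rho}{1-\delta}\Big).$$

Thus $s_*\le\frac12$ always, and $s_*=0$ when $\rho=1$.

**Theorem 1.** Assume only (D). If $s>s_*$ and $\sigma\in C^sS^\kappa_{\rho,\delta}$ with $\kappa\le-\frac12(\delta-\rho)_+$, then
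$$\|\sigma(x,L)\|_{2\to2}\le C(C_D,m,\rho,\delta,s)\,(A_0+A_1+A_2).$$

**Theorem 2.** Assume (V) and (G). Let $p_0<p<p_0'$, $s>s_*$ and $\sigma\in C^sS^\kappa_{\rho,\delta}$.

(a) The operator $\sigma(x,L)$ is bounded on $L^p$ if
$$\kappa\le-n(1-\rho)\Big|\frac1p-\frac12\Big|-\frac{(\delta-\rho)_+}2.$$

(b) Suppose that $p_0=1$ or that $s(1-\delta)>(1-\rho)/2$. Then $\sigma(x,L)$ is bounded on $L^p$ if
$$\kappa\le\kappa_p:=-n(1-\rho)\Big|\frac1p-\frac12\Big|-\frac{(\delta-\rho)_+}{\max(p,2)}.$$

**Theorem 3 (sharpness).** Let $n\ge1$ be an integer, $\rho<1$ and $\delta<1$.

(a) For the Laplacian on $\mathbb R^n$, Theorem 1 fails at $s=s_*$.

(b) There is an operator $L$ on $\mathbb R^n$ satisfying (G) with $m=2$ and $p_0=1$ that has the following property. For every $1<p<\infty$ and $\kappa>\kappa_p$, some smooth $\sigma\in C^1S^\kappa_{\rho,\delta}$ gives an operator that is unbounded on $L^p$.

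The case $\rho=1$ of Theorem 2 already strengthens the theorem of [BF], since any Hölder exponent suffices. Section 6 compares the hypotheses. To my knowledge, the results for $x$-dependent symbols with $\rho<1$ are the first sharp ones for a general $L$.

The Grushin operator satisfies (V) and (G) with $p_0=1$ for its control distance, and a bound on the horizontal gradient is a Lipschitz bound for that distance. So Theorem 1 settles the case $\delta=\rho$ left open in [BG], using one derivative in $x$, and Theorem 2 extends it to $L^p$.

I do not address the separate conjecture of [BG] on the joint functional calculus. I also do not know the optimal order in the one remaining case: $p_0>1$, $p>2$, $\delta>\rho$ and $s(1-\delta)\le(1-\rho)/2$.

The main idea is that multiplication by a $C^s$ function moves the frequency by $t$ at a cost $t^{-s}$. Since the spectrum is one-dimensional, $s>\frac12$ is enough to sum these costs.

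## 2. The $L^2$ theorem

Unlabelled norms are $L^2$ norms or operator norms on $L^2$.

### Definition of the operators

Let $f\in L^2$ have spectrum in a compact interval $I$. The map $F\mapsto F(L)f$ is Hilbert–Schmidt from $H^1(I)$ to $L^2(X)$, because $\sum_i|e_i(\xi)|^2$ is bounded for an orthonormal basis $(e_i)$ of $H^1(I)$. Hence $F(L)f(x)=\ell_x(F)$ for a measurable family of functionals $\ell_x\in H^1(I)^*$, unique up to a null set. We define
$$\sigma(x,L)f(x)=\ell_x(\sigma(x,\cdot)).$$
If $\sigma=\sum a_i(x)F_i(\xi)$ with $\sum\|a_i\|_\infty\|F_i\|_{C^1(I)}<\infty$, then $\sigma(x,L)f=\sum a_iF_i(L)f$. The same holds for integrals, so this definition agrees with that of [BF]. It applies equally to any other self-adjoint operator.

### Moving the frequency

For $R\ge1$ put
$$H=e^{-L/R^m},\qquad K=R^{1-\rho},\qquad\eta=R^{\delta-1},\qquad\Lambda=R^{(\delta-\rho)_+/2}.$$
The spectrum of $H$ lies in $[0,1]$. By the definition of $s_*$,
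$$K^{1/2}\eta^{s_*}=\Lambda.\tag{2}$$

**Lemma 4.** Let $I$ be a compact interval and $J$ a Borel set with $\operatorname{dist}(I,J)\ge t>0$. For every bounded function $a$,
$$\|1_J(H)\,a\,1_I(H)\|\le2(1+C_D)\,[a]_s\,(Rt)^{-s}.$$

*Proof.* Let $\varphi$ be real and bounded with $\operatorname{Lip}\varphi\le R$. By (D), the entire function $z\mapsto e^{z\varphi}He^{-z\varphi}$ has norm at most $C_D$ for $|z|\le1$. Cauchy's estimate and homogeneity give
$$\|[H,\varphi]\|\le C_DR^{-1}\operatorname{Lip}\varphi$$
for every bounded real Lipschitz $\varphi$.

We now use the argument of Davis and Kahan [DK]. Write $I=[c-r,c+r]$ and $Y=1_J(H)\varphi1_I(H)$. Then
$$(H-c)Y=1_J(H)[H,\varphi]1_I(H)+Y(H-c)1_I(H).$$
It follows that $(r+t)\|Y\|\le\|[H,\varphi]\|+r\|Y\|$. Thus $\|Y\|\le C_D(Rt)^{-1}\operatorname{Lip}\varphi$.

For real $a$, put $h=(Rt)^{-1}$ and $\varphi(x)=\inf_y\{a(y)+[a]_sh^{s-1}d(x,y)\}$. Then $0\le a-\varphi\le[a]_sh^s$ and $\operatorname{Lip}\varphi\le[a]_sh^{s-1}$. This gives the bound $(1+C_D)[a]_sh^s$. For complex $a$, treat the real and imaginary parts separately. ∎

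### One frequency block

For a function $b(x,v)$ on $X\times\mathbb R$, put
$$|b|_N=\max_{k\le N}K^{-k}\sup_v\Big(\sup_x|\partial_v^kb(x,v)|+R^{-\delta s}[\partial_v^kb(\cdot,v)]_s\Big).$$
We consider only $b$ for which all these norms are finite.

Expand $b$ in elementary symbols as in [CM]. Fix a real $\theta\in C_c^\infty(-1,1)$ with $\sum_k\theta(\cdot-k)^2=1$. For $k,u\in\mathbb Z$ put
$$\theta_{k,u}(v)=\theta(Kv-k)e^{iu(Kv-k)},\qquad a_{k,u}(x)=\frac1{2\pi}\int b\Big(x,\frac{w+k}K\Big)\theta(w)e^{-iuw}\,dw.$$
Fourier series and integration by parts give
$$b(x,H)=\sum_{u\in\mathbb Z}\ \sum_{0\le k\le K+1}a_{k,u}\,\theta_{k,u}(H),\qquad\|a_{k,u}\|_\infty+R^{-\delta s}[a_{k,u}]_s\lesssim\frac{|b|_N}{(1+|u|)^{N}}.\tag{3}$$

**Proposition 5.** If $s>s_*$, then $\|b(x,H)\|\lesssim\Lambda|b|_2$.

*Proof.* By (3) with $N=2$, it suffices to show that $\|\sum_ka_kf_k\|\lesssim\Lambda\|f\|$, where $f_k=\theta_{k,u}(H)f$, $\|a_k\|_\infty\le1$ and $[a_k]_s\le R^{\delta s}$. Note that $\sum\|f_k\|^2\le\|f\|^2$, and that $f_k=1_{I_k}(H)f_k$ with $I_k=[\frac{k-1}K,\frac{k+1}K]$.

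Let $t_l=2^l\max(K^{-1},\eta)$ for $l\ge0$, and let $t_{-1}=0$. Define
$$J_{k,l}=\{v\in[0,1]:t_{l-1}\le\operatorname{dist}(v,I_k)<t_l\}.$$
For fixed $k$ these sets partition $[0,1]$, and they are empty unless $t_l\le2$. For fixed $l$, each point lies in $O(Kt_l)$ of them. By the spectral theorem,
$$\Big\|\sum_k1_{J_{k,l}}(H)a_kf_k\Big\|\lesssim(Kt_l)^{1/2}\Big(\sum_k\|1_{J_{k,l}}(H)a_kf_k\|^2\Big)^{1/2}.$$
For $l=0$ the right side is at most $(Kt_0)^{1/2}\|f\|=\Lambda\|f\|$. For $l\ge1$, Lemma 4 and (2) bound it by $C\|f\|$ times
$$(Kt_l)^{1/2}(\eta/t_l)^s=\Lambda\,t_l^{1/2-s_*}(\eta/t_l)^{s-s_*}\lesssim\Lambda2^{-l(s-s_*)}.$$
Sum over $l$. ∎

### Proof of Theorem 1

The symbol classes increase with $\kappa$. So here and in Theorem 2 we may take $\kappa$ to be the largest value allowed.

Choose a smooth partition of unity $1=\sum_{j\ge0}\beta_j$ on $[0,\infty)$ such that $\operatorname{supp}\beta_0\subset[0,2^m]$ and, for $j\ge1$, $\beta_j(\xi)=\beta(2^{-jm}\xi)$ with $\operatorname{supp}\beta\subset[2^{-m},2^m]$. **Whenever an index $j$ is present, $R=2^j$, and $H,K,\eta,\Lambda$ have the corresponding values.** Write
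$$\sigma(x,\xi)\beta_j(\xi)=R^\kappa b_j(x,e^{-\xi/R^m}),\qquad U_j=b_j(x,H).$$
For $j\ge1$, the functions $b_j(x,\cdot)$ are supported in a fixed compact subinterval of $(0,1)$. Extend $b_0(x,\cdot)$ beyond $v=1$ by Seeley's linear extension operator, with support in a fixed compact subinterval of $(0,2)$. By (1), $|b_j|_N\lesssim\max_{k\le N}A_k$.

Choose real $\chi,\psi\in C_c^\infty(0,1)$ such that $\chi=1$ on the supports of the $b_j(x,\cdot)$, $j\geq1$, and $\psi=1$ near a compact interval containing $\operatorname{supp}\chi$. For $j=0$ use another such pair in $C_c^\infty(0,2)$. Put $\Phi_j=\chi(H)$ and $\Psi_j=\psi(H)$. Then $U_j=U_j\Phi_j=U_j\Psi_j$, so
$$\sigma(x,L)=\sum_jR^\kappa\Psi_jU_j\Psi_j+\sum_jR^\kappa W_j,\qquad W_j=(1-\Psi_j)U_j\Phi_j.\tag{4}$$
Both sums are finite on functions with bounded spectrum.

Proposition 5 gives $R^\kappa\|U_j\|\lesssim1$. Also $\sum_j\|\Psi_jf\|^2\lesssim\|f\|^2$. By Cauchy–Schwarz, the first sum in (4) is bounded on $L^2$.

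For the second sum, Lemma 4 with $t\approx1$ gives $\|(1-\Psi_j)a_{k,u}\Phi_j\|\lesssim(1+|u|)^{-2}\eta^s$. By (3), Cauchy–Schwarz in $k$, and (2),
$$\|W_j\|\lesssim K^{1/2}\eta^s=\Lambda R^{-\varepsilon_0},\qquad\varepsilon_0=(1-\delta)(s-s_*)>0.\tag{5}$$
Hence the second sum converges in norm. ∎

## 3. Localization and summation

From now on assume (V), (G) and $s>s_*$. Put $\nu_q=n|1/q-1/2|$. All $L^q$ estimates are understood on $L^2\cap L^q$.

**Lemma 6.** For Borel sets $E,F$ and every integer $M\ge1$,
$$\|1_E\,b(x,H)\,1_F\|\lesssim\Lambda\,|b|_{M+2}\,(1+R^\rho d(E,F))^{-M}.$$
If $b$ is independent of $x$, the factor $\Lambda$ can be omitted.

*Proof.* Put $Z=R\,d(E,F)$, so that $R^\rho d(E,F)=Z/K$. By Proposition 5 we may assume $Z\ge K$. After multiplying by a fixed cutoff, we may also assume that $b$ is supported in $-1\le v\le2$.

Apply (D) with $\varphi=\min(R\,d(\cdot,F),Z)$ and sum the exponential series. This gives
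$$\|1_Ee^{itH}1_F\|\le e^{-Z}\|e^\varphi e^{itH}e^{-\varphi}\|\le e^{C_D|t|-Z}.$$

Let $T=Z/(2C_D)$. Choose $\omega$ such that $\hat\omega\in C_c^\infty(-1,1)$ equals $1$ near $0$, and let $b'$ be the convolution of $b$ in $v$ with $T\omega(T\cdot)$. Fourier inversion gives
$$\|1_Eb'(x,H)1_F\|\lesssim|b|_0\,Te^{-Z/2}\lesssim|b|_0(K/Z)^M.$$
All moments of $\omega$ of positive order vanish, so Taylor's formula gives $|b-b'|_2\lesssim(K/T)^M|b|_{M+2}$. Now apply Proposition 5 to $b-b'$. If $b$ is independent of $x$, use the spectral theorem in place of Proposition 5. ∎

### Averages over cubes

Fix nested systems of dyadic cubes $\mathcal D_j$, $j\ge0$, as in [C], repeating generations if necessary. Each $\mathcal D_j$ partitions $X$ up to a null set, and each $Q\in\mathcal D_j$ satisfies $B(x_Q,c2^{-j})\subset Q\subset B(x_Q,C2^{-j})$.

Let $\mathbb E_j$ denote averaging over the cubes of $\mathcal D_j$. Put
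$$\mathcal N_jf=(\mathbb E_j|f|^2)^{1/2},\qquad\langle f\rangle_{q,Q}=\mu(Q)^{-1/q}\|f\|_{L^q(Q)}.$$
Fix an integer $M>n/2$.

**Lemma 7.** Let $S$ be a linear operator on $L^2$, possibly with values in $L^2(X;\ell^2)$, such that $\|1_ES1_F\|\le(1+R^\rho d(E,F))^{-M}$ for all $E,F$. Then for $2\le q\le\infty$ and $0\le l\le j$,
$$\|\mathcal N_{j-l}(Sg)\|_q\lesssim(1+2^{-l}K)^{\nu_q}\|g\|_q.$$

*Proof.* The case $q=2$ is immediate. For $q=\infty$, take $Q\in\mathcal D_{j-l}$ and $r=C(2^{l-j}+R^{-\rho})$. Splitting $g$ over dyadic annuli about $B(x_Q,r)$ gives
$$\|1_QSg\|\lesssim\sum_{i\ge0}2^{-iM}\mu(B(x_Q,2^ir))^{1/2}\|g\|_\infty\lesssim(1+2^{-l}K)^{n/2}\mu(Q)^{1/2}\|g\|_\infty.$$
Marcinkiewicz interpolation gives the remaining cases. ∎

We shall apply this to the square function $V_ug=(\theta_{k,u}(H)g)_k$. Apply Lemma 6 to $\sum_k\pm\theta_{k,u}$ and average the squared estimate over the signs. Lemma 7 then gives
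$$\|\mathcal N_{j-l}(V_ug)\|_q\lesssim(1+|u|)^{M+2}K^{\nu_q}\|g\|_q\qquad(2\le q\le\infty,\ 0\le l\le j).\tag{6}$$

### Smoothing operators

For $Q,Q'\in\mathcal D_j$ put $w(Q,Q')=1+2^jd(Q,Q')$. Call an operator $P$ on $L^2$ *$j$-smoothing* if, for every $N$,
$$\langle Pf\rangle_{p_0',Q}\le C_N\sum_{Q'\in\mathcal D_j}w(Q,Q')^{-N}\langle f\rangle_{p_0,Q'}\qquad(Q\in\mathcal D_j).$$

By (V), $\mu(Q')\lesssim w(Q,Q')^n\mu(Q)$. By Schur's test, for large $N$ the matrix $w^{-N}$ is bounded on every space $\ell^q(\mathcal D_j)$ with weights $\mu(Q)$. Also $\langle f\rangle_{p_0,Q'}\lesssim w(Q,Q')^n\mathcal M_{p_0}f$ on $Q$, where $\mathcal M_{p_0}f=(\mathcal M|f|^{p_0})^{1/p_0}$ and $\mathcal M$ is the Hardy–Littlewood maximal operator.

Hence, by Hölder's inequality, uniformly $j$-smoothing operators $P,P_k$ satisfy
$$\|Pf\|_q\lesssim\|f\|_q\quad(p_0\le q\le p_0'),\qquad\mathcal N_j(Pf)\lesssim\mathcal M_{p_0}f,\tag{7}$$
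$$\Big\|\sum_kP_kf_k\Big\|_q\lesssim\Big\|\sum_k\mathcal N_jf_k\Big\|_q\qquad(2\le q\le p_0').\tag{8}$$

The following operators are $j$-smoothing, uniformly in $j$.

* The operator $H$ is $j$-smoothing by (G).
* So are $\Psi_j$ and $\Phi_j$. Write $\Psi_j=H\tilde\psi(H)H$ with $\tilde\psi(v)=\psi(v)/v^2$. Lemma 6 with $\rho=1$ gives $\|1_Q\tilde\psi(H)1_{Q'}\|\lesssim w(Q,Q')^{-N}$ for all $N$, and we compose the three estimates. The argument for $\Phi_j$ is the same.
* So is $R^s[a,\Psi_j]$ whenever $a$ is bounded and $[a]_s\le1$. In the block $1_Q[a,\Psi_j]1_{Q'}$ we may replace $a$ by $a-a(x_Q)$, which is $O(R^{-s}w(Q,Q')^s)$ on $Q\cup Q'$.

### Summing the blocks

We use Blunck's multiplier theorem [B]; see also [KU]. It states that, under (V) and (G), there is $N_0$ such that
$$\|F(L)\|_{p\to p}\lesssim\max_{k\le N_0}\sup_{\xi\ge0}|\xi^kF^{(k)}(\xi)|\qquad(p_0<p<p_0').\tag{9}$$
The theorem is stated for $m\ge2$. If $1<m<2$, then (G) implies the same condition of order $2$ for the doubling metric $d^{m/2}$, so (9) still holds.

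By (9) and interpolation, $\beta_0(L/R^m)f\to f$ in $L^p$ as $R\to\infty$, for bounded $f$ with bounded support. So functions with bounded spectrum are dense in $L^p$, and it suffices to bound the partial sums in (4) uniformly.

By (9) and Khintchine's inequality,
$$\Big\|\Big(\sum_j|\Psi_jf|^2\Big)^{1/2}\Big\|_p\lesssim\|f\|_p\qquad(p_0<p<p_0').\tag{10}$$

The next lemma gives the endpoint order. It is in the spirit of the summation theorem of Pramanik, Rogers and Seeger [PRS], and its proof uses the martingale argument of Garsia and Neveu [Ga].

**Lemma 8.** Let $2<q<p_0'$ and $\varepsilon>0$. Suppose that $S_j$ are bounded operators on $L^2$ with
$$\|\mathcal N_{j-l}(S_jg)\|_q\le2^{-\varepsilon l}\|g\|_q\qquad(0\le l\le j).$$
Then $\sum_{j\le J}\Psi_jS_j\Psi_j$ is bounded on $L^q$, uniformly in $J$.

*Proof.* All indices below are at most $J$. Put
$$G_j=\mathcal N_j(S_j\Psi_jg),\qquad G=\sum_jG_j,\qquad Y_k=\Big(\sum_{j\le k}G_j\Big)^{q-1},\qquad Y_{-1}=0.$$
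Then $G\in L^q$. By the mean value theorem,
$$G^q\le q\sum_jG_jY_j=q\sum_k(Y_k-Y_{k-1})\sum_{j\ge k}G_j.$$
The function $Y_k-Y_{k-1}$ is nonnegative and constant on each cube of $\mathcal D_k$. Therefore
$$\int G^q\le q\int G^{q-1}G^*,\qquad\text{where }G^*=\sup_k\mathbb E_k\sum_{j\ge k}G_j.$$
Hölder's inequality gives $\|G\|_q\le q\|G^*\|_q$.

For $j\ge k$, Jensen's inequality gives $\mathbb E_kG_j\le\mathcal N_k(S_j\Psi_jg)$. Hence
$$\|G^*\|_q\le\sum_{l\ge0}\Big(\sum_{j\ge l}\|\mathcal N_{j-l}(S_j\Psi_jg)\|_q^q\Big)^{1/q}\lesssim\Big(\sum_j\|\Psi_jg\|_q^q\Big)^{1/q}\lesssim\|g\|_q,$$
where the last step uses (10) and $q\ge2$.

Finally, by (7) and $q'>p_0$,
$$\sum_j|(S_j\Psi_jg,\Psi_jf)|\le\sum_j\int G_j\,\mathcal N_j(\Psi_jf)\lesssim\int G\,\mathcal M_{p_0}f\lesssim\|g\|_q\|f\|_{q'}.\qquad∎$$

## 4. Proof of Theorem 2

### Part (a)

By Theorem 1 we may assume $p\ne2$. We have $R^\kappa=\Lambda^{-1}K^{-\nu_p}$, and we estimate the two sums in (4).

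*The terms $W_j$ when $p<2$.* Since $U_j^*=\Psi_jU_j^*$, estimate (8) and Lemmas 6 and 7 give $\|U_j^*\|_{p_0'\to p_0'}\lesssim\Lambda K^{\nu_{p_0}}$. By duality and (7), the same bound holds for $W_j$ on $L^{p_0}$. Interpolating with (5) gives $\|W_j\|_{p\to p}\lesssim R^{-\varepsilon}\Lambda K^{\nu_p}$ for some $\varepsilon>0$.

*The terms $W_j$ when $p>2$.* Since $\Psi_j\Phi_j=\Phi_j$, expansion (3) gives
$$W_j=\sum_{u,k}[a_{k,u},\Psi_j]\,\theta_{k,u}(H)\Phi_j.$$
Each commutator is $\eta^s(1+|u|)^{-M-4}$ times a $j$-smoothing operator, with uniform constants. By (8), Cauchy–Schwarz in $k$, (6) and (7),
$$\|W_jg\|_p\lesssim\eta^sK^{1/2}\sum_u\frac{\|\mathcal N_j(V_u\Phi_jg)\|_p}{(1+|u|)^{M+4}}\lesssim\eta^sK^{1/2}K^{\nu_p}\|g\|_p.\tag{11}$$
Recall that $\eta^sK^{1/2}=\Lambda R^{-\varepsilon_0}$. So in both cases $\sum_jR^\kappa\|W_j\|_{p\to p}<\infty$.

*The main sum when $\rho<1$.* Let $q=\max(p,p')$. Put $S_j=R^\kappa U_j$ if $p>2$, and $S_j=R^\kappa U_j^*$ if $p<2$. For $l\le j$ we have $K\ge2^{(1-\rho)l}$, so Lemmas 6 and 7 give
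$$\|\mathcal N_{j-l}(S_jg)\|_q\lesssim(K^{-1}+2^{-l})^{\nu_p}\|g\|_q\lesssim2^{-\varepsilon l}\|g\|_q.$$
Apply Lemma 8, and take adjoints if $p<2$.

*The main sum when $\rho=1$.* Here $\kappa=0$ and $K=1$, so only $k=0,1,2$ occur in (3). Thus
$$\sum_j|(U_j\Phi_jf,\Psi_jg)|\lesssim\sum_{u,k}(1+|u|)^{-N_0-2}\int\Big(\sum_j|(\theta_{k,u}\chi)(H)f|^2\Big)^{1/2}\Big(\sum_j|\Psi_jg|^2\Big)^{1/2}.$$
By (9) and Khintchine's inequality, the first square function has $L^p$ norm $O((1+|u|)^{N_0}\|f\|_p)$. The second is bounded in $L^{p'}$ by (10). This proves (a).

### Part (b)

Only the case $p>2$, $\rho<\delta$ is not contained in (a). In this case $\rho<1$ and $R^\kappa=\Lambda^{-2/p}K^{-\nu_p}$. We claim that, for some $\varepsilon>0$,
$$\|W_j\|_{p\to p}\lesssim R^{-\varepsilon}\Lambda^{2/p}K^{\nu_p},\tag{12}$$
$$\big\langle U_jg-b_j(x_Q,H)g\big\rangle_{2,Q}\lesssim2^{ls}R^{-\varepsilon}K^{n/2}\|g\|_\infty\qquad(Q\in\mathcal D_{j-l}).\tag{13}$$

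*Suppose $s(1-\delta)>(1-\rho)/2$.* Then $\eta^sK^{1/2}=R^{-\varepsilon}$ with $\varepsilon>0$, and (12) follows from (11). On $Q$, expansion (3) gives
$$|U_jg-b_j(x_Q,H)g|\lesssim(2^l\eta)^sK^{1/2}\sum_u(1+|u|)^{-M-4}|V_ug|.$$
So (13) follows from (6).

*Suppose $p_0=1$.* Let $\mathcal F$ be the set of smooth functions $F(v)$ supported in $\operatorname{supp}\chi$ with $|F|_{M+2}\le1$. For $F\in\mathcal F$ we have $F(H)=\Psi_jF(H)$. So (8) with $q=\infty$ and Lemmas 6 and 7 give
$$|F(H)g(x)|\lesssim K^{n/2}\|g\|_\infty\quad\text{for a.e. }x.$$
The set $\mathcal F$ is separable in $H^1$, and the functionals $\ell_x$ are continuous. So the exceptional null set can be chosen independently of $F$, and we may let $F$ depend on $x$.

Taking $F$ to be a multiple of $b_j(x,\cdot)$ gives $\|U_j\|_{\infty\to\infty}\lesssim K^{n/2}$. By (7), $W_j$ satisfies the same bound, and interpolation with (5) proves (12). For $x\in Q$ we have $b_j(x,\cdot)-b_j(x_Q,\cdot)\in C(2^l\eta)^s\mathcal F$, which proves (13).

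*Conclusion.* By (12), the second sum in (4) is bounded on $L^p$. For the first sum, apply Lemmas 6 and 7 to the multiplier $b_j(x_Q,H)$ and add (13). This gives
$$\|\mathcal N_{j-l}(U_jg)\|_\infty\lesssim\big[(K^{-1}+2^{-l})^{n/2}+2^{ls}R^{-\varepsilon}\big]K^{n/2}\|g\|_\infty.$$
The left side is nonincreasing in $l$. So on the right we may replace $l$ by $\lfloor\gamma l\rfloor$, where $\gamma=\min(1,\varepsilon/2)$. Since $l\le j$, the bracket is then $O(2^{-\varepsilon'l})$ for some $\varepsilon'>0$.

Proposition 5 gives $\|\mathcal N_{j-l}(U_jg)\|_2\lesssim\Lambda\|g\|_2$. By interpolation,
$$\|\mathcal N_{j-l}(R^\kappa U_jg)\|_p\lesssim2^{-\varepsilon'(1-2/p)l}\|g\|_p.$$
Lemma 8 completes the proof. ∎

## 5. Proof of Theorem 3

### The Hölder exponent

We adapt the classical counterexamples for type $(\rho,1)$; compare [R]. Let $R=4^j$ with $j\ge1$, let $K=R^{1-\rho}$, and put $\lambda_{j,k}=R+kR^\rho$ for $0\le k<\lfloor K\rfloor$. Take $\phi\in C_c^\infty(-\frac12,\frac12)$ equal to $1$ near $0$. For $\lambda\ge0$ set
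$$\sigma(x,\lambda^2)=\sum_{j,k}K^{-1/2}e^{-i\lambda_{j,k}x_1}\phi\big(R^{-\rho}(\lambda-\lambda_{j,k})\big).$$
The terms have disjoint supports in $\lambda$. We have $K^{-1/2}=\Lambda^{-1}\eta^{s_*}$ by (2), and $[e^{-i\lambda_{j,k}x_1}]_{s_*}\lesssim R^{s_*}$. Hence $\sigma\in C^{s_*}S_{\rho,\delta}^{-(\delta-\rho)_+/2}$.

Given $J$, choose $g$ with $\|g\|=1$ and with $\hat g$ supported sufficiently close to $0$. Put
$$f=\sum_{j\le J}\sum_kK^{-1/2}e^{i\lambda_{j,k}x_1}g.$$
Then $\|f\|\le\sqrt J$. On the other hand, $\sigma(x,L)f=\sum_{j\le J}(\lfloor K\rfloor/K)\,g$ has norm at least $J/2$. This proves (a).

### The order

**The operator.** For $n=1$ take $L=-d^2/dt^2$. In what follows, read $L_j=L$ and $\omega=0$ in that case.

For $n\ge2$ we use thin tubes that open into cones. Let
$$w=w_j(t)=\min(\max(1,t),2^{j^2}),\qquad\Omega_j=\{(t,y)\in\mathbb R\times\mathbb R^{n-1}:|y|<w_j(t)\}.$$
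Let $L_j$ be the operator associated with the form
$$\int_{\Omega_j}\Big|\partial_tf+\frac{w'}w\Big(y\cdot\nabla_yf+\frac{n-1}2f\Big)\Big|^2+|\nabla_yf|^2,\qquad f\in H^1(\Omega_j).$$
These forms have real bounded coefficients and are elliptic, uniformly in $j$.

On an open set with the $H^1$ extension property, the heat kernel of such a form at time $h$ is at most $Ch^{-n/2}e^{\omega h}e^{-c|x-x'|^2/h}$ for some $\omega\ge0$ [O, Chapter 6]. Apply this once, to a union of well-separated translates of all the $\Omega_j$. That union has a uniformly Lipschitz boundary, hence the extension property. So $C,c,\omega$ do not depend on $j$.

With $R=2^j$, transplant $R^2(L_j+\omega)$ to $R^{-1}\Omega_j$ by dilation. Translate these sets in $y$ so that their mutual distances are at least $1$. Let $L$ be the direct sum of the transplanted operators and the Dirichlet Laplacian on the interior of the complement. By scaling, $L$ satisfies (G) on $\mathbb R^n$ with $m=2$ and $p_0=1$.

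The unitary substitution $F(t,z)=w^{(n-1)/2}f(t,wz)$, $|z|<1$, turns the form into $\int|\partial_tF|^2+w^{-2}|\nabla_zF|^2$. Hence the functions $f=w^{-(n-1)/2}F(t)$ form a reducing subspace, on which $L_j$ acts by $F\mapsto-F''$. For these functions,
$$\|f\|_p=c_{n,p}\,\big\|w^{(n-1)(1/p-1/2)}F\big\|_{L^p(\mathbb R)}.\tag{14}$$

**One block.** Let $K$ and $P$ now be the largest powers of $2$ not exceeding $R^{1-\rho}$ and $R^{(\delta-\rho)_+}$ respectively. Then $P$ divides $K$. Put
$$I_-=[-2\pi K,0],\qquad I_+=[2\pi K,4\pi K].$$
For large $j$, we have $w=1$ on $I_-$ and $w\approx K$ on $I_+$. For $K\le k<2K$, put $e_k(t)=e^{ikt/K}$ and $k^*=P\lfloor k/P\rfloor$.

Choose a Schwartz function $\phi$ whose inverse Fourier transform equals $1/(2\pi)$ on $[-6\pi,6\pi]$. Choose $\zeta\in C_c^\infty(\frac14,4)$ equal to $1$ on $[\frac12,3]$. For signs $c_k$, define
$$\tau(t,\lambda)=\sum_kc_k\,e^{i(k^*-k)t/K}\,\zeta(\lambda)\phi(K\lambda-k).$$
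Then $|\partial_t^a\partial_\lambda^b\tau|\lesssim(P/K)^aK^b$ for all $a,b$. If $\delta\le\rho$, then $P=1$ and $\tau$ is independent of $t$.

The function $\zeta(|\lambda|)\phi(K|\lambda|-k)$ differs from $\phi(K\lambda-k)+\phi(-K\lambda-k)$ by $O(K^{-4})$ in $L^1(\mathbb R)$. So its convolution kernel equals $(\pi K)^{-1}\cos(kt/K)+O(K^{-4})$ for $|t|\le6\pi K$. Let $\{I,I'\}=\{I_-,I_+\}$. By orthogonality on $I'$, for any signs $\alpha_k$,
$$\tau(t,|D|)\Big(1_{I'}\sum_k\alpha_ke_k\Big)=\sum_kc_k\alpha_ke_{k^*}+O(K^{-1})\qquad\text{on }I.\tag{15}$$

We use two standard facts about the normalized $L^p$ norm over a period. A sum of $N$ exponentials with frequencies in arithmetic progression has norm $\approx N^{1-1/p}$. With suitable signs, for example the Rudin–Shapiro signs, it has norm $\approx N^{1/2}$. Note also that $k^*$ takes $K/P$ values, each of them $P$ times.

If $p\le2$, take $I'=I_-$ and $\alpha_k=1$, and let $c_k$ be suitable signs depending only on $k^*$. By (14) and (15),
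$$\|\tau(t,\sqrt{L_j})\|_{p\to p}\gtrsim K^{(n-1)(\frac1p-\frac12)}\,\frac{P(K/P)^{1/2}}{K^{1-1/p}}=K^{\nu_p}P^{1/2}.$$
If $p\ge2$, take $I'=I_+$, and let $c_k=\alpha_k$ be suitable signs. Then
$$\|\tau(t,\sqrt{L_j})\|_{p\to p}\gtrsim K^{(n-1)(\frac12-\frac1p)}\,\frac{P(K/P)^{1-1/p}}{K^{1/2}}=K^{\nu_p}P^{1/p}.$$
In both cases the lower bound is comparable to $R^{-\kappa_p}$.

**The symbol.** Put $\sigma_j(x,\xi)=R^\kappa\tau(Rx_1,\sqrt{\xi/R^2-\omega})$, extended by zero to $\xi\le\omega R^2$. These symbols are uniformly in $C^1S^\kappa_{\rho,\delta}$ and are supported where $\xi\approx R^2$. Moreover,
$$\|\sigma_j(x,L)\|_{p\to p}\gtrsim R^{\kappa-\kappa_p}\to\infty.$$

Let $\sigma$ be the sum of the $\sigma_j$ over a sufficiently sparse sequence of indices. Then $\sigma\in C^1S^\kappa_{\rho,\delta}$, and along that sequence $\sigma_j(x,L)=\sigma(x,L)F(L/R^2)$ for a fixed $F\in C_c^\infty(0,\infty)$. By (9), the operators $F(L/R^2)$ are uniformly bounded on $L^p$. Hence $\sigma(x,L)$ is unbounded on $L^p$. ∎

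## 6. Comparison with the hypotheses of Bernicot and Frey

In [BF], regularity in $x$ is measured by an auxiliary operator $\Delta$. In our notation, their symbols satisfy
$$|\partial_\xi^k\Delta^i\sigma(x,\xi)|\lesssim\langle\xi\rangle^{\kappa+(1-\rho)k+2\delta i}(1+\xi)^{-k}.\tag{16}$$
Their parameter $\rho$ equals our $1-(1-\rho)/m$, so the two agree at $\rho=1$. For balls $B$ of radius $r$, their Sobolev and Poincaré inequalities read
$$\|f\|_{L^\infty(B)}\lesssim\sum_{i\ge0}2^{-i\gamma}\langle(1+r^2\Delta)^Nf\rangle_{1,2^iB},\tag{S}$$
$$\|f-f_B\|_{L^\infty(2B)}\lesssim r\sum_{i\ge0}2^{-i\gamma}\langle\Delta(1+r^2\Delta)^Nf\rangle_{2,2^iB}^{1/2}\,\langle(1+r^2\Delta)^Nf\rangle_{2,2^iB}^{1/2}.\tag{P}$$
Here $\gamma>0$ and $N$ are fixed, and $f_B$ is the mean of $f$ on $B$. As in [BF], these inequalities are understood to apply to symbols as functions of $x$.

Apply (P) to $f=\partial_\xi^k\sigma(\cdot,\xi)$ with $r=d(x,y)\le\langle\xi\rangle^{-\delta}$, and use the supremum bound for larger distances. This gives (1) with $s=1$. So under (P), Theorem 2 covers every class with $\delta<1$ defined in [BF], and (S) is not needed.

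For $\delta=0$, [BF] assumes (S) alone. That case extends too.

**Corollary 9.** Assume (V), (G) and (S). Let $p_0<p<p_0'$ and $0<\rho\le1$. If $\sigma$ satisfies (16) with $\delta=0$ and $\kappa\le-(1-\rho)\nu_p$, then $\sigma(x,L)$ is bounded on $L^p$.

*Proof.* The multipliers $F_y=((1+\Delta)^N\sigma)(y,\cdot)$ satisfy (1) uniformly in $y$. We claim that, for unit balls $B,B'$ at distance $D$ and every $N'$,
$$\|1_BF_y(L)1_{B'}\|_{p\to p}\lesssim(1+D)^{-N'}.$$
For $D\le1$ this follows from Theorem 2. For $D>1$, note that the blocks of $F_y(L)$ satisfy $U_j=\Psi_jU_j\Psi_j$. Lemma 6 and the smoothing property bound the contribution of the $j$-th block by a constant times $(RD)^C(R^\rho D)^{-M'}$. Here $M'$ is arbitrary and $C$ does not depend on $M'$. Since $\rho>0$, summing over $j$ proves the claim.

Now freeze the coefficients as in [BF]: apply (S) to $y\mapsto\sigma(y,L)f(x)$ and use Minkowski's inequality. This gives
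$$\|1_B\sigma(x,L)f\|_p\lesssim\sup_y\|1_BF_y(L)f\|_p.$$
The claim and Schur's test, over a cover by unit balls with bounded overlap, finish the proof. ∎
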